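# One identity for the Musina–Nazarov comparison of fractional Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musina and Nazarov proved that for $0<s<1$ the difference between the Navier (spectral) and Dirichlet (restricted) fractional Laplacians is strictly positivity preserving and strictly positive definite. We read both statements off one elementary identity, obtained by switching on a constant potential outside the domain. The proof uses no extension problem, maximum principle, boundary point lemma or operator monotonicity.

## 1. Introduction

Let $0<s<1$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and put $E=\mathbb R^n\setminus\Omega$. Functions on $\Omega$ are extended by zero, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mathbb R^n)$. Functions are real; in the complex case one treats real and imaginary parts separately.

Let $A$ be the Dirichlet Laplacian in $\Omega$, with eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\varphi_j$. Let $B=-\Delta$ in $L^2(\mathbb R^n)$. For $u\in L^2(\Omega)$ set
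$$
Q^N(u,v)=\sum_j\lambda_j^s(u,\varphi_j)(v,\varphi_j),\qquad
Q^D(u,v)=\int_{\mathbb R^n}|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi .
$$
We use these expressions in two cases.

* For $v=u$ they are the quadratic forms $Q^N[u],Q^D[u]\in[0,\infty]$.
* For $v\in C_c^\infty(\Omega)$ they equal $(u,A^sv)$ and $(u,B^sv)$. They define the distributions $(-\Delta)^s_Nu$ and $(-\Delta)^s_Du$ in $\Omega$.

As usual, $\widetilde H^s(\Omega)=\{u\in L^2(\Omega):Q^D[u]<\infty\}$. The main result of Musina and Nazarov [MN, Theorems 1 and 2] is the following.

**Theorem.** *Let $u\in\widetilde H^s(\Omega)$, $u\ne0$.*

**(a)** *If $u\ge0$, then $(-\Delta)^s_Nu>(-\Delta)^s_Du$ in $\Omega$ in the sense of distributions.*

**(b)** *$Q^N[u]>Q^D[u]$.*

We prove (a) in the stronger, uniform form
$$
(-\Delta)^s_Nu-(-\Delta)^s_Du\ \ge\ c\int_\Omega u\quad\text{in }\Omega,\qquad c=c(\Omega,s)>0. \tag{1}
$$

### Earlier proofs

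The proof in [MN], also presented in the survey [N], uses the extensions of Caffarelli–Silvestre [CS] and Stinga–Torrea [ST]. It needs maximum principles, a boundary point lemma for a degenerate elliptic equation, and analyticity of solutions.

Shorter arguments are known for each half separately.

* **Part (b).** The non-strict comparison goes back to Chen and Song [ChS] and the earlier work cited in [F, §2.3]. Frank and Geisinger [FG] derived it from the resolvent formula for $\lambda^s$ and the variational comparison of inverse operators. Kwaśnicki and Wszoła [KW, §2] obtain strictness by this method, for a large class of Bernstein functions. They show that equality produces a common invariant subspace of $A$ and $B$, and exclude it by a Paley–Wiener argument. These arguments do not give (a).

* **Part (a).** Subordination, as in Song and Vondraček [SV1, SV2], expresses the difference of the two operators through the difference of the free and Dirichlet heat kernels. This is positive by the parabolic maximum principle, or by the theory of killed Brownian motion. Positivity of a kernel does not give (b).

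So the shortest previous route known to us consists of two separate proofs. They use two different representations of $\lambda^s$ and two different comparison principles.

### What is new

For $t>0$ and $k\ge0$ let
$$
R_{t,k}=(-\Delta+t+k\mathbf 1_E)^{-1}\quad\text{in }L^2(\mathbb R^n),\qquad c_s=\frac{\sin\pi s}{\pi}.
$$

**Lemma.** *Let $u\in L^2(\Omega)$, and let $v=u$ or $v\in C_c^\infty(\Omega)$. Then*
$$
\boxed{\;Q^N(u,v)=Q^D(u,v)+c_s\int_0^\infty t^s\int_0^\infty\!\!\int_E (R_{t,k}u)(R_{t,k}v)\,dx\,dk\,dt.\;} \tag{2}
$$

For $v=u$ the integrand is a square, which leads to (b). For $u,v\ge0$ a geometric series shows that both factors are nonnegative, which leads to (a). Thus one short computation replaces both comparison principles. The first term of the series gives the strict bound (1).

To our knowledge, identity (2) and this joint proof are new. The ingredients are classical. Formula (F3) below is the one used in [FG, KW]. The Dirichlet condition is a well-known large coupling limit [S, BD], and we prove the case we need. The last step of (b) is a short variant of the Paley–Wiener argument in [KW].

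Section 2 is the complete proof of the Theorem. Section 3 derives the other results of [MN], none of which is used in Section 2.

## 2. The proof

Besides basic Hilbert space theory, we use three textbook facts.

**(F1)** $H^1_0(\Omega)=\{f\in H^1(\mathbb R^n):f=0\text{ a.e. on }E\}$, since $\Omega$ is Lipschitz [M, Theorem 3.29].

**(F2)** $G_t:=(B+t)^{-1}$ is convolution with
$$g_t(x)=\int_0^\infty(4\pi\tau)^{-n/2}e^{-t\tau-|x|^2/4\tau}\,d\tau .$$
This function is positive, decreases in $t$ and in $|x|$, and has integral $1/t$.

**(F3)** $\displaystyle\lambda^s=c_s\int_0^\infty\Big(\frac1t-\frac1{\lambda+t}\Big)t^s\,dt$ for $\lambda\ge0$.

The operator $R_{t,k}$ is self-adjoint, with norm at most $1/t$. By the resolvent identity it is norm continuous in $(t,k)$, and
$$\partial_kR_{t,k}=-R_{t,k}\mathbf 1_ER_{t,k}.$$

**Proof of the Lemma.** Fix $t>0$. The function $f_k=R_{t,k}u$ satisfies
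$$
(\nabla f_k,\nabla\phi)+t(f_k,\phi)+k(\mathbf 1_Ef_k,\phi)=(u,\phi),\qquad\phi\in H^1(\mathbb R^n).
$$
Taking $\phi=f_k$ gives
$$\|\nabla f_k\|^2+t\|f_k\|^2+k\|\mathbf 1_Ef_k\|^2\le\|u\|^2/t.$$
So $f_k$ is bounded in $H^1$. Every weak limit point as $k\to\infty$ vanishes on $E$, and hence lies in $H^1_0(\Omega)$. For $\phi\in H^1_0(\Omega)$ the term with the factor $k$ is zero, so every limit point equals $(A+t)^{-1}u$.

Thus $f_0=G_tu$ and $f_k\rightharpoonup(A+t)^{-1}u$. Integrating $-\partial_k(f_k,v)$ over $k>0$, we get for all $u,v\in L^2(\Omega)$
$$
\big((B+t)^{-1}u,v\big)-\big((A+t)^{-1}u,v\big)=\int_0^\infty\!\!\int_E(R_{t,k}u)(R_{t,k}v)\,dx\,dk. \tag{3}
$$

By (F3) and the spectral theorem, $Q^N(u,v)$ and $Q^D(u,v)$ are given by
$$
c_s\int_0^\infty\Big[\frac{(u,v)}t-\big((L+t)^{-1}u,v\big)\Big]t^s\,dt
$$
with $L=A$ and $L=B$, respectively. For $v=u$ this is Tonelli's theorem. For $v\in C_c^\infty(\Omega)\subset\operatorname{Dom}L$ it is Fubini's theorem. Inserting (3) gives (2). ∎

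**Proof of (a).** We have $B+t+k\mathbf 1_E=(B+t+k)-k\mathbf 1_\Omega$ and $\|kG_{t+k}\|\le k/(t+k)<1$. Therefore
$$
R_{t,k}=\sum_{j\ge0}(kG_{t+k}\mathbf 1_\Omega)^jG_{t+k}.
$$
By (F2) each term preserves positivity, so
$$
R_{t,k}w\ge G_{t+k}w\ge0\qquad\text{whenever }0\le w\in L^2(\Omega). \tag{4}
$$

Fix a ball $U\subset E$, and let $m>0$ be the infimum of $g_2(x-y)$ over $x\in U$, $y\in\Omega$. For $t,k\le1$, (4) gives $R_{t,k}w\ge m\int w$ on $U$.

Now let $u\ge0$ and $0\le v\in C_c^\infty(\Omega)$. The integrand in (2) is nonnegative. Keeping only $t,k\le1$ and $x\in U$, we obtain
$$
Q^N(u,v)-Q^D(u,v)\ge\frac{c_s\,m^2|U|}{1+s}\int u\int v .
$$
This is (1). ∎

**Proof of (b).** By (2),
$$
Q^N[u]-Q^D[u]=c_s\int_0^\infty\!\!\int_0^\infty t^s\,\|\mathbf 1_ER_{t,k}u\|^2\,dk\,dt\ \ge0 .
$$
Suppose this is zero. The integrand is continuous, so it vanishes for all $t>0$ and $k\ge0$. Taking $k=0$, we see that $G_tu$ has compact support for every $t>0$. Given $\eta\in\mathbb R^n\setminus\{0\}$, choose $t=|\eta|^2$ and integrate by parts:
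$$
\int u\,e^{\eta\cdot x}\,dx=\int(G_tu)\,(t-\Delta)e^{\eta\cdot x}\,dx=0 .
$$
So the entire function $\hat u$ vanishes on $i\mathbb R^n$. Hence $u=0$, a contradiction. ∎

## 3. The other results of Musina and Nazarov

The remaining results of [MN] follow from one upper bound. It is in the spirit of the estimates of the killing rate in [SV1]. Let $d(x)=\operatorname{dist}(x,E)$.

**Proposition.** *There is $C=C(n)$ such that for every $u\in L^2(\Omega)$*
$$
Q^D[u]\le Q^N[u]\le Q^D[u]+C^s\int_\Omega\frac{u^2}{d^{2s}}\,dx. \tag{5}
$$

**Proof.** The first inequality is contained in (2). For the second, let $D_t=\mathbf 1_\Omega G_t-(A+t)^{-1}$, a bounded symmetric operator in $L^2(\Omega)$. It preserves positivity by (3) and (4). So does $(A+t)^{-1}$, being the weak limit of $R_{t,k}$.

Fix a smooth $\zeta_0$ with compact support in the unit ball, with $0\le\zeta_0\le1$ and $\zeta_0(x)=1$ for $|x|\le1/2$. Put $M=\|\Delta\zeta_0\|_\infty$. For $y\in\Omega$, the function $\zeta(x)=\zeta_0((x-y)/d(y))$ satisfies
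$$(A+t)\zeta\le\big(t+Md(y)^{-2}\big)\mathbf 1_\Omega .$$
Apply $(A+t)^{-1}$ to this inequality. On the ball $|x-y|<d(y)/2$ we have $\zeta=1$ and $d\le2d(y)$, and countably many such balls cover $\Omega$. With $W=4Md^{-2}$ we conclude that $(A+t)^{-1}\mathbf 1_\Omega\ge(W+t)^{-1}$ a.e. in $\Omega$. Since $G_t\mathbf 1_\Omega\le1/t$,
$$
0\le D_t\mathbf 1_\Omega\le\frac1t-\frac1{W+t}.
$$

Next we use Schur's test. Let $u=\sum a_i\mathbf 1_{S_i}$ for a finite measurable partition $(S_i)$ of $\Omega$. The numbers $(D_t\mathbf 1_{S_i},\mathbf 1_{S_j})$ are nonnegative and symmetric in $i,j$. Hence $2a_ia_j\le a_i^2+a_j^2$ gives
$$
(D_tu,u)\le\int_\Omega u^2\,D_t\mathbf 1_\Omega\,dx\le\int_\Omega u^2\Big(\frac1t-\frac1{W+t}\Big)dx .
$$
By density this holds for all $u\in L^2(\Omega)$. Integrate against $c_st^s\,dt$. By (3) the left side becomes the last term of (2), and by (F3) the right side becomes $\int_\Omega W^su^2\,dx$. This proves (5) with $C=4M$. ∎

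**Equality of the form domains** [MN, Lemma 1]. By the exterior cone condition, the ball of radius $2d(x)$ about $x\in\Omega$ meets $E$ in a set of measure at least $c\,d(x)^n$. Hence
$$d(x)^{-2s}\le C_1\int_E|x-y|^{-n-2s}\,dy.$$
By Plancherel's theorem, $Q^D[u]$ is a positive constant multiple of $\iint|u(x)-u(y)|^2|x-y|^{-n-2s}\,dx\,dy$. Restricting this integral to $\Omega\times E$ gives $\int u^2d^{-2s}\le C_2Q^D[u]$. So (5) yields $Q^D\le Q^N\le C_3Q^D$ on $L^2(\Omega)$, and both forms are finite exactly on $\widetilde H^s(\Omega)$.

**Large domains** [MN, Theorem 3]. Let $u\in\widetilde H^s(\Omega)$, and let $Q^N[u;\Omega']$ be the Navier form of a smooth bounded domain $\Omega'\supset\Omega$. Applying (5) in $\Omega'$ gives
$$
0\le Q^N[u;\Omega']-Q^D[u]\le C^s\operatorname{dist}(\Omega,\partial\Omega')^{-2s}\|u\|^2 .
$$
Taking large balls, we obtain $Q^D[u]=\inf_{\Omega'}Q^N[u;\Omega']$.

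**Sobolev constants** [MN, Corollary 5 and Theorem 4]. Assume $0\in\Omega$. For $0\ne\phi\in C_c^\infty(\mathbb R^n)$ put $\phi_\alpha(x)=\alpha^{(n-2s)/2}\phi(\alpha x)$. Then $Q^D[\phi_\alpha]=Q^D[\phi]$ and $\|\phi_\alpha\|^2=\alpha^{-2s}\|\phi\|^2$. As $\alpha\to\infty$ the supports shrink to $0$, so (5) gives $Q^N[\phi_\alpha]\to Q^D[\phi]$. In particular, $\inf Q^N/Q^D=1$.

Now let $n>2s$ and $p=2n/(n-2s)$. Let $\mathcal S$ be the best constant in the Sobolev inequality $Q^D[\phi]\ge\mathcal S\|\phi\|_{L^p}^2$ on $\mathbb R^n$. Since $\|\phi_\alpha\|_{L^p}=\|\phi\|_{L^p}$, the infimum of $Q^N[u]/\|u\|_{L^p}^2$ over $\widetilde H^s(\Omega)\setminus\{0\}$ is at most $\mathcal S$. By (b), every such quotient is strictly larger than $\mathcal S$. So the infimum equals $\mathcal S$ and is not attained.

## 4. Two remarks

**Unbounded domains.** As noted in [MN], the Theorem also holds for unbounded Lipschitz domains $\Omega\ne\mathbb R^n$, with $A^s$ defined by the spectral theorem. The proof of the Lemma is unchanged.

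In (a), restrict $y$ to a bounded open set $\Omega_0\subset\Omega$ in the definition of $m$. This gives the lower bound $c\int_{\Omega_0}u$ in $\Omega_0$, which is positive once $\Omega_0$ is large enough.

In (b), equality again gives $G_tu=0$ on a ball $U\subset E$ for all $t>0$. Since $G_tu=\int_0^\infty e^{-t\tau}e^{\tau\Delta}u\,d\tau$, uniqueness of the Laplace transform gives $e^\Delta u=0$ on $U$. A convolution with a Gaussian is real analytic, so $e^\Delta u=0$ everywhere. Thus $e^{-|\xi|^2}\hat u=0$, and $u=0$.

**Higher orders.** For $v\in C_c^\infty(\Omega)$, identity (2) holds for every non-integer $s>0$. Indeed, both $G_t$ and $(A+t)^{-1}$ send $(t-\Delta)v$ to $v$, so $D_t(-\Delta v)=-tD_tv$. Write $s=\ell+\sigma$ with $\ell\in\mathbb N$ and $0<\sigma<1$. Apply (2) and (3) with the exponent $\sigma$ and the test function $(-\Delta)^\ell v$. This gives
$$
(u,A^sv)-(u,B^sv)=(-1)^\ell c_\sigma\int_0^\infty t^s(u,D_tv)\,dt ,
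$$
which is (2), because $(-1)^\ell c_\sigma=c_s$.

The proofs above therefore show that (a), and (b) for $u\in C_c^\infty(\Omega)$, hold when $\sin\pi s>0$ and are reversed when $\sin\pi s<0$. This explains the alternation of signs found for the quadratic forms in [MN2].
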